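\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp stability for characters from permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-th moment, on conjugacy classes of $S_n$, of the number of occurrences of a pattern $\sigma\in S_k$ is a class function. Gaetz and Ryba showed that for $n\geq 2dk$ it has a stable expansion in irreducible characters $\chi^{\lambda[n]}$, whose coefficients are polynomials in $n$ of degree at most $dk-|\lambda|$. We prove that the optimal stable range is $n\geq d(2k-1)$, and we characterize the patterns which attain it. They include almost all long patterns, and every pattern of prime length. We also give a smaller support and a better degree bound, and show that both are optimal for every $\lambda$ when $k\geq 4$ is even or larger than $2d$. These results follow from a formula, valid for all $k$ and $d$, which expresses the largest possible degree of each coefficient in terms of higher Lie characters.
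\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma\in S_k$ and $\pi=\pi_1\cdots\pi_n\in S_n$. An \emph{occurrence} of the \emph{pattern} $\sigma$ in $\pi$ is a set of positions $i_1<\cdots<i_k$ for which $\pi_{i_1},\ldots,\pi_{i_k}$ are in the same relative order as $\sigma_1,\ldots,\sigma_k$. The number of occurrences is denoted $N_\sigma(\pi)$.

Zeilberger \cite{Zeilberger} proved that each moment of $N_\sigma$ on $S_n$ is a polynomial in $n$. On conjugacy classes, the mean of $N_\sigma$ was found by Hultman \cite{Hultman} for $k=2$ and by Gill \cite{Gill} for $k=3$. Gaetz and Ryba \cite{GR} then treated all patterns and all moments by means of partition algebras. Their theorem has been extended to mixed moments by Gaetz and Pierson \cite{GP}, and to much larger classes of statistics by Hamaker and Rhoades \cite{HR1,HR2}; see also \cite{CLLSSY}. Central limit theorems on conjugacy classes were proved in \cite{Dubach,FK}. For the first moment of the increasing pattern $\Id=12\cdots k$, closed forms for the character coefficients were found in small cases in \cite{GP} and in general by Iskander \cite{Iskander}.

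For a general pattern and moment, these works leave in place the three bounds in the character expansion of \cite{GR}: on the stable range, on the support, and on the degrees of the coefficients. We show that none of the three is optimal, and we find their optimal forms.

\subsection{The stable range and the degrees}

Throughout, $k\geq2$ and $d\geq1$. For $\pi\in S_n$ with conjugacy class $C_\pi$, put
\[
M_{\sigma,d,n}(\pi)=\frac{1}{|C_\pi|}\sum_{\pi'\in C_\pi}N_\sigma(\pi')^d,
\]
and let $m_i$ be the number of $i$-cycles of $\pi$. For a partition $\lambda$ with $\ell(\lambda)$ parts, let $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. This is a partition exactly when $n\geq|\lambda|+\lambda_1$. In that case the irreducible character $\chi^{\lambda[n]}$ is given by the \emph{character polynomial} $X^\lambda(m_1,m_2,\ldots)$, which does not depend on $n$.

\begin{theorem}[Gaetz--Ryba {\cite[Theorem 1.1 and its proof]{GR}}]\label{thm:GR}
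Let $\sigma\in S_k$. There are polynomials $a^\lambda_{\sigma,d}\in\Q[n]$, of degree at most $dk-|\lambda|$ and zero for $|\lambda|>dk$, such that $M_{\sigma,d,n}=\sum_\lambda a^\lambda_{\sigma,d}(n)X^\lambda$ for all $n$. In particular, for $n\geq 2dk$,
\begin{equation}\label{eq:stable}
M_{\sigma,d,n}=\sum_{\lambda\,:\,a^\lambda_{\sigma,d}\neq0}a^\lambda_{\sigma,d}(n)\,\chi^{\lambda[n]}.
\end{equation}
\end{theorem}

As is usual in representation stability, we say that the moments \emph{stabilize sharply at} $n_0$ if $n_0$ is the largest value of $|\lambda|+\lambda_1$ with $a^\lambda_{\sigma,d}\neq0$. Then \eqref{eq:stable} holds for $n\geq n_0$, and for smaller $n$ one of its characters does not exist. Define
\[
\zeta(\sigma)=\sum_{i=1}^k(-1)^{i+\sigma_i}\binom{k-1}{i-1}\binom{k-1}{\sigma_i-1}.
\]
Our first main result is the following stability theorem.

\begin{theorem}\label{thm:range}
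Let $\sigma\in S_k$.
\begin{enumerate}[label=(\alph*)]
\item The expansion \eqref{eq:stable} holds for all $n\geq d(2k-1)$.
\item There is a constant $C_{k,d}>0$, independent of $\sigma$, such that
\[
a^{(d(k-1),\,d)}_{\sigma,d}=C_{k,d}\,\zeta(\sigma)^d .
\]
The moments stabilize sharply at $d(2k-1)$ if and only if $\zeta(\sigma)\neq0$.
\item We have $\zeta(\sigma)\neq0$ for $\sigma=\Id$, for every $\sigma$ if $k$ is prime, and in general for all but a proportion at most $4/k$ of the patterns in $S_k$.
\end{enumerate}
\end{theorem}

Our second main result concerns the support and the degrees. We write $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$ and $b(\gamma)=\sum_i(i-1)\gamma_i$.

\begin{defin}\label{def:admissible}
Let $\epsilon(\lambda)=d(k-1)-\lambda_1$. If $\epsilon(\lambda)\geq0$, let $\delta(\lambda)$ be the least value of $b(\gamma)$ over partitions $\gamma\subseteq\bar\lambda$ with $|\bar\lambda|-|\gamma|\leq2\epsilon(\lambda)$, and put
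\[
\Delta(\lambda)=dk-|\lambda|-\delta(\lambda).
\]
We call $\lambda$ \emph{admissible} if $\epsilon(\lambda)\geq0$, if $\Delta(\lambda)\geq0$, and, when $k$ is odd, if $\ell(\lambda)\leq d(k-1)$.
\end{defin}

The minimum defining $\delta(\lambda)$ is attained by deleting the $2\epsilon(\lambda)$ lowest boxes of $\bar\lambda$, or all of its boxes if there are fewer.

\begin{theorem}\label{thm:degree}
Let $\sigma\in S_k$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is not admissible then $a^\lambda_{\sigma,d}=0$. If $\lambda$ is admissible then $a^\lambda_{\sigma,d}$ has degree at most $\Delta(\lambda)$.
\item Suppose that $k\geq4$, and that $k$ is even or $k>2d$. Then for every admissible $\lambda$, the polynomial $a^\lambda_{\Id,d}$ is nonzero and has degree exactly $\Delta(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{ex}
Let $k=4$ and $d=3$. The stable range is $n\geq21$ rather than $n\geq24$. For every pattern, the coefficients indexed by $(10)$ and $(9,2,1)$ vanish, and the one indexed by $(9,1,1)$ is constant. For $\sigma=\Id$ this constant is nonzero.
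\end{ex}

\begin{remark}
For each $d$, Theorem~\ref{thm:degree}(b) omits only finitely many $k$, and some restriction is necessary (Example~\ref{ex:small}). For the omitted $k$ we have no closed formula, but Theorem~\ref{thm:criterion} still determines the optimal support and degrees in terms of higher Lie characters. Patterns with $\zeta(\sigma)=0$, such as $3142$, stabilize earlier than $d(2k-1)$, and we do not determine exactly when.
\end{remark}

Write $\langle F,G\rangle=\frac1{n!}\sum_\pi F(\pi)G(\pi)$ for real functions on $S_n$. Gaetz and Pierson \cite[Theorem 1.3]{GP} showed that a single coefficient $\langle M_{\sigma,d,n},\chi^{\lambda[n]}\rangle$ is polynomial for $n\geq dk+|\lambda|$. They lowered this bound by one for $d=1$, $\sigma=\Id$ and $|\lambda|\leq2$. In general it can be lowered by at least $d$.

\begin{cor}\label{cor:single}
If $\lambda[n]$ is a partition and $n\geq\min\{d(k-1)+|\lambda|,\ dk+\lambda_1\}$, then $\langle M_{\sigma,d,n},\chi^{\lambda[n]}\rangle=a^\lambda_{\sigma,d}(n)$.
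\end{cor}

\begin{proof}
Let $\mu$ have $l$ parts. On every $S_n$, the value of $X^\mu$ is the coefficient of $x_0^{n-|\mu|+l}x_1^{\mu_1+l-1}\cdots x_l^{\mu_l}$ in
\[
\prod_{0\leq i<j\leq l}(x_i-x_j)\prod_{r\geq1}(x_0^r+\cdots+x_l^r)^{m_r}.
\]
Indeed, setting $x_0=1$ shows that this coefficient is a polynomial in the $m_r$, and Frobenius's formula identifies it for large $n$. Suppose that $\mu[n]$ is not a partition. Sorting the exponents shows that on $S_n$ either $X^\mu=0$, or $X^\mu=\pm\chi^\nu$ with $\nu_1=\mu_1-1$ and $\nu_2\geq n-|\mu|+1$. If $a^\mu_{\sigma,d}\neq0$, then $\mu_1\leq d(k-1)$ and $|\mu|\leq dk$ by Theorem~\ref{thm:degree}(a). So $\nu=\lambda[n]$ would force both $n<d(k-1)+|\lambda|$ and $n<dk+\lambda_1$. Thus only $\mu=\lambda$ contributes to the inner product.
\end{proof}

This bound is attained whenever $k\geq3$ and $\zeta(\sigma)\neq0$. Take $\lambda=(d(k-1)-1,d)$ and $n=d(2k-1)-2$. The proof then leaves exactly one further contribution, from $\mu=(d(k-1),d)$, and it is nonzero by Theorem~\ref{thm:range}(b). So \eqref{eq:stable} fails at this $n$ even if its undefined terms are discarded.

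Our proofs use the fact that $N_\sigma$ sees only the relative order of $k$ entries at a time, and not their values. We borrow three ideas. The first is the filtration of Varchenko and Gelfand \cite{VG} on functions of linear orders. The second is that of Hersh and Reiner \cite{HeR}, who bounded the first rows in higher Lie characters to show that $H^{2i}$ of the configuration space of $\R^3$ stabilizes sharply at $3i$; the case $k=2$ of Theorem~\ref{thm:range} is a counterpart of their result. The third comes from Reiner, Saliola and Welker \cite{RSW}, who showed that the matrix $(N_{\Id}(\pi^{-1}\pi'))$ is positive semidefinite and decomposed its image. The main new step is Lemma~\ref{lem:growth}, which turns the presence of a constituent into an exact growth rate.

Section~\ref{sec:lie} reviews higher Lie characters. Section~\ref{sec:criterion} proves the general formula for the degrees. Theorems~\ref{thm:degree} and~\ref{thm:range} are deduced from it in Sections~\ref{sec:degree} and~\ref{sec:range}.

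\section{Higher Lie characters}\label{sec:lie}

We use the notation of \cite{Macdonald} for symmetric functions and plethysm. We write $f\geq g$ if $f-g$ is a sum of Schur functions. For $f,g\geq0$ we have
\begin{gather*}
h_c[f+g]=\sum_ih_i[f]\,h_{c-i}[g],\qquad h_c[fg]=\sum_{\nu\vdash c}s_\nu[f]\,s_\nu[g],\\
h_b[f]\,h_c[f]\geq h_{b+c}[f],\qquad h_b[h_c[f]]\geq h_{bc}[f].
\end{gather*}

\begin{defin}
Let $\Lie_m$ be the character of the degree $m$ part of the free Lie algebra, as a representation of the general linear group. If $\rho$ is a partition with $c_m$ parts equal to $m$, its \emph{higher Lie character} is $\Lie_\rho=\prod_mh_{c_m}[\Lie_m]$.
\end{defin}

We use the following known facts; see \cite{Reutenauer} for background.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:PBW} By the Poincar\'e--Birkhoff--Witt theorem, $\sum_{\rho\vdash n}\Lie_\rho=h_1^n$.
\item\label{F:KW} The multiplicity of $s_\mu$ in $\Lie_m$ is the number of standard tableaux of shape $\mu$ with major index congruent to $1$ modulo $m$ \cite{KW}. So for $m\geq2$, $s_{(m)}$ does not occur and $s_{(m-1,1)}$ occurs once. For $m\geq3$, $s_{(1^m)}$ does not occur. For $m=2$ and for $m\geq4$ we have $\Lie_m\geq h_{m-2}e_2$.
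\item\label{F:Kl} If $m\geq3$ is odd, then $s_\mu$ occurs in $\Lie_m$ for every $\mu\vdash m$ other than $(m)$ and $(1^m)$ \cite{Klyachko}.
\item\label{F:semi} If $s_\mu$ occurs in $\Lie_\rho$ and $s_\theta$ occurs in $\Lie_\tau$, then $s_{\mu+\theta}$ occurs in $\Lie_{\rho\cup\tau}$. This is seen by multiplying highest weight vectors in the symmetric algebra of the free Lie algebra, which is a domain. In particular $s_{(c(m-1),c)}$ occurs in $h_c[\Lie_m]$ for $m\geq2$.
\item\label{F:PRV} If a partition $\mu$ is a sum of vectors $\alpha^{(i)}$ of nonnegative integers, then $s_\mu$ occurs in $\prod_is_{\sort(\alpha^{(i)})}$, where $\sort$ is the decreasing rearrangement. This is the theorem of Kumar \cite{Kumar} and Mathieu \cite{Mathieu} for the general linear group. By conjugation, the same holds with column lengths in place of row lengths.
\item\label{F:Litt} By Littlewood's identity, $h_v[e_2]$ is the sum of the $s_\mu$ over $\mu\vdash2v$ with all columns even. So by Pieri's rule, if $\mu$ has $o$ odd columns and $|\mu|=2v+o$, then $s_\mu$ occurs in $h_o\,h_v[e_2]$.
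\end{enumerate}

If we add a variable $t$ to an alphabet $Y$, then $s_\mu(t,Y)=\sum_\lambda t^{|\mu|-|\lambda|}s_\lambda(Y)$, summed over $\lambda$ such that $\mu/\lambda$ is a horizontal strip. For $m\geq2$ we may therefore write
\begin{equation}\label{eq:branch}
\Lie_m(t,Y)=\sum_{a=1}^mt^{m-a}\Lie_{m,a}(Y),\qquad \Lie_{m,1}=h_1,\quad\Lie_{m,m-1}=h_1^{m-1},
\end{equation}
where $\Lie_{m,a}\geq0$ has degree $a$. The terms $a=0,1$ are read off from \ref{F:KW}. The last equality holds because the only term involving $p_1$ in the power sum expansion of $\Lie_m$ is $p_1^m/m$.

\begin{defin}
A partition $\rho$ \emph{fits into} a partition $\tau$ if $\rho$ has no part equal to $1$, and its parts can be placed in $\ell(\tau)$ bins so that those in the $i$-th bin sum to at most $\tau_i$. We say that $\tau$ \emph{carries} $\lambda$ if, for some $\rho$ which fits into $\tau$, there is an $s_\mu$ occurring in $\Lie_\rho$ such that $\mu/\lambda$ is a horizontal strip.
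\end{defin}

In this situation \ref{F:KW} and the Littlewood--Richardson rule give $\mu_1\leq|\rho|-\ell(\rho)$. Hence
\begin{equation}\label{eq:firstrow}
\tau\text{ carries }\lambda\quad\Longrightarrow\quad|\lambda|\leq|\tau|\ \text{ and }\ \lambda_1\leq|\tau|-\ell(\tau).
\end{equation}

Let $L_n$ be the space of real functions $f(x_1,\ldots,x_n)$ of distinct real numbers which depend only on their relative order. We identify these with functions on $S_n$ by setting $x_i=\pi_i$. Permuting the variables makes $L_n$ the regular representation, and the function $\chi^\nu$ lies in the isotypic component of the Specht module $S^\nu$. Thus $\chi^\nu$ is orthogonal to every submodule in which $S^\nu$ does not occur.

For a set partition $\Pi$ of $[n]$, let $L(\Pi)\subseteq L_n$ consist of the functions which depend only on the relative order within each block. Let $L_n'$ be the sum of the $L(\Pi)$ for which $\Pi$ has at least two blocks. For $|\tau|\leq n$, let $W_n(\tau)$ be the sum of the $L(\Pi)$ for which $\Pi$ has block sizes $\tau\cup(1^{n-|\tau|})$. The next statement is essentially known (see \cite{VG,SW,HeR}); we prove it in the form that we need.

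\begin{prop}\label{prop:W}
The Frobenius characteristic of $L_m/L_m'$ is $\Lie_m$. That of $W_n(\tau)$ is $\sum_\rho h_{n-|\rho|}\Lie_\rho$, summed over the $\rho$ which fit into $\tau$. Consequently, if $S^{\lambda[n]}$ occurs in $W_n(\tau)$ then $\tau$ carries $\lambda$, and the converse holds when $n\geq2|\tau|$.
\end{prop}

\begin{proof}
For $i<j$ let $y_{ij}$ be the indicator function of $x_i<x_j$. The algebra $L(\Pi)$ is generated by the $y_{ij}$ with $i,j$ in a common block. We have $y_{ij}^2=y_{ij}$, and
\[
y_{il}\,y_{jl}=y_{ij}\,y_{jl}+(1-y_{ij})\,y_{il}\qquad(i<j<l).
\]
Applying either relation to a monomial lowers the sum of its second indices. So $L(\Pi)$ is spanned by the monomials $y_F=\prod_{ij\in F}y_{ij}$, where $F$ is a forest in which each vertex has at most one smaller neighbor, and whose components refine $\Pi$. In total there are $n!=\dim L_n$ such forests on $[n]$, so the $y_F$ are linearly independent.

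Let $\mathcal I$ be the family of set partitions whose block sizes other than $1$ fit into $\tau$. Then $W_n(\tau)$ has a basis consisting of the $y_F$ whose components form a member of $\mathcal I$. Those with at most $j$ edges span a submodule, namely the sum of the $L(\Pi)$ over $\Pi\in\mathcal I$ with at least $n-j$ blocks. The associated graded module is
\[
\bigoplus_{\Pi\in\mathcal I}\ \bigotimes_{B\in\Pi}L_{|B|}/L'_{|B|},
\]
where $S_n$ permutes summands and tensor factors without signs. Let $A_m$ be the characteristic of $L_m/L_m'$. The set partitions with $c_m$ blocks of size $m$ together contribute $\prod_mh_{c_m}[A_m]$. Taking $\tau=(n)$ shows that the $A_m$ satisfy \ref{F:PBW}, which determines them recursively. Hence $A_m=\Lie_m$, and the formula for $W_n(\tau)$ follows.

Finally, by Pieri's rule, $s_{\lambda[n]}$ occurs in $h_{n-|\mu|}s_\mu$ if and only if $\mu/\lambda$ is a horizontal strip and $n-|\lambda|\geq\mu_1$.
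\end{proof}

\section{A formula for the degrees}\label{sec:criterion}

For $\eta\vdash d$, let $\hat\eta$ be the partition with parts $\hat\eta_i=\eta_i(k-1)+1$. This is the largest number of vertices in a connected hypergraph with $\eta_i$ edges of size $k$. Note that
\begin{equation}\label{eq:hat}
|\hat\eta|=dk-(d-\ell(\eta)).
\end{equation}

\begin{theorem}\label{thm:criterion}
If $\lambda$ is not carried by $\hat\eta$ for any $\eta\vdash d$, then $a^\lambda_{\sigma,d}=0$ for all $\sigma\in S_k$. Otherwise $a^\lambda_{\Id,d}\neq0$, and for all $\sigma\in S_k$,
\[
\deg a^\lambda_{\sigma,d}\leq\deg a^\lambda_{\Id,d}=\max\{|\hat\eta|:\eta\vdash d,\ \hat\eta\text{ carries }\lambda\}-|\lambda|.
\]
\end{theorem}

Let $U_{n,r}$ be the real vector space with orthonormal basis $v_J$, indexed by words $J=j_1\cdots j_r$ of distinct letters from $[n]$. The group $S_n$ acts on letters and $S_r$ acts on positions. Write $\pr_\nu$ for the orthogonal projection onto the $S^\nu$-isotypic component. Adapting the vectors used in \cite{GR}, for $f,g\in L_r$ we define
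\[
E_f=\sum_Jf(J)\,v_J,\qquad G_{f,g}(\pi)=\sum_Jf(J)\,g(\pi J)=\langle\pi E_f,E_g\rangle.
\]
The usual formula for $\pr_\nu$ gives
\begin{equation}\label{eq:gram}
\langle G_{f,g},\chi^\nu\rangle=\frac{\langle\pr_\nu E_f,\pr_\nu E_g\rangle}{\dim S^\nu}.
\end{equation}
We also define an $S_n$-equivariant map $\Psi_f:U_{n,r}\to L_n$ by $\Psi_f(v_J)=f(x_{j_1},\ldots,x_{j_r})$. Thus
\begin{equation}\label{eq:psi}
\Psi_f(w)(\pi)=\langle\pi w,E_f\rangle.
\end{equation}

Let $s=|\lambda|\leq r$, let $n\geq2r$, and put $\nu=\lambda[n]$. As an $S_r$-module, the multiplicity space of $S^\nu$ in $U_{n,r}$ has characteristic $s_{\nu/(n-r)}$, so it has dimension $\binom rs\dim S^\lambda$. Likewise, $S^\nu$ does not occur in $U_{n,s-1}$, and its isotypic component $H$ in $U_{n,s}$ is the irreducible $S_n\times S_s$-module $S^\nu\otimes S^\lambda$.

\begin{lemma}\label{lem:growth}
Let $f\in L_r$ and $s=|\lambda|\leq r$. Suppose that $S^{\lambda[n]}$ occurs in the image of $\Psi_f$ when $n=2r$. Then there is $C>0$ such that $\langle G_{f,f},\chi^{\lambda[n]}\rangle\geq Cn^{r-s}$ for all large $n$.
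\end{lemma}

\begin{proof}
Let $n\geq2r$ and $\nu=\lambda[n]$. Embed the span of the $\nu$-tabloids in $U_{n,s}$ by sending a tabloid to the sum of the words which list its second row in some order, then its third row in some order, and so on. For a filling $T$ of $\nu$ by $1,\ldots,n$, let $w_T\in H$ be the image of the polytabloid of $T$. The $w_T$ span one copy of $S^\nu$. Each $w_T$ is determined by the $m=s+\lambda_1$ letters in the first $\lambda_1$ columns of $T$, which we call \emph{active}, and it involves no other letters. Its norm depends only on $\lambda$.

For a set $B$ of $r-s$ inactive letters, let $\Sym(B)$ be the sum of the words which list $B$. We call the concatenation $w_T\otimes\Sym(B)\in U_{n,r}$ a \emph{test vector}. Such sets $B$ exist, since $m+r-s\leq2r$.

First take $n=2r$. Let $Z$ be the $S_n\times S_r$-submodule generated by the test vectors. For an $s$-subset $P\subseteq[r]$, let $D_P:U_{n,r}\to U_{n,s}$ erase the letters in positions outside $P$. Erasing any one position annihilates $w_T$, because $S^\nu$ does not occur in $U_{n,s-1}$. Hence $D_P$ sends $w_T\otimes\Sym(B)$ to $(r-s)!\,w_T$ if $P=[s]$, and to $0$ otherwise. By permuting positions and using the irreducibility of $H$, we see that the map $(D_P)_P$ sends $Z$ onto $\bigoplus_PH$. The multiplicity of $S^\nu$ in this sum is $\binom rs\dim S^\lambda$, so $Z$ contains the whole $S^\nu$-isotypic component of $U_{n,r}$.

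The hypothesis now gives $\Psi_f(Z)\neq0$, so by \eqref{eq:psi} the vector $E_f$ is not orthogonal to $Z$. Permuting the variables of $f$ does not change $G_{f,f}$. We may therefore assume that
\begin{equation}\label{eq:test}
\langle E_f,w_{T_0}\otimes\Sym(B_0)\rangle\neq0\quad\text{for some $T_0$ and $B_0$.}
\end{equation}

Now let $n$ be large, and consider fillings $T$ whose active letters are in the same relative order as those of $T_0$. The active letters cut the rest of $[n]$ into intervals of lengths $g_0,\ldots,g_m$. Since $f$ depends only on relative order, $\langle E_f,w_T\otimes\Sym(B)\rangle$ depends only on the numbers $q=(q_0,\ldots,q_m)$ of elements of $B$ in these intervals. Call it $\gamma_q$. With $D=D_{[s]}$, we get
\[
\langle DE_f,w_T\rangle=\sum_q\gamma_q\prod_i\binom{g_i}{q_i}+O(n^{r-s-1})=\Gamma(g_0,\ldots,g_m)+O(n^{r-s-1}),
\]
where $\Gamma=\sum_q\gamma_q\prod_ig_i^{q_i}/q_i!$. The first error term accounts for the words with an active letter in one of the last $r-s$ positions.

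The polynomial $\Gamma$ is homogeneous of degree $r-s$, and it is nonzero by \eqref{eq:test}. So $|\Gamma|$ is bounded away from zero on some nonempty open subset of the standard simplex. Consequently there are $C_1,C_2>0$ such that, for all large $n$, we have $|\langle DE_f,w_T\rangle|\geq C_1n^{r-s}$ for at least $C_2\,n!$ of the fillings $T$. By the Schur orthogonality relations, and because $D$ is equivariant with $\|D\|^2\leq n^{r-s}$,
\begin{align*}
C_1^2C_2\,n^{2(r-s)}\leq\frac1{n!}\sum_T\langle DE_f,w_T\rangle^2
&\leq\|w_{T_0}\|^2\,\frac{\|\pr_\nu DE_f\|^2}{\dim S^\nu}\\
&\leq\|w_{T_0}\|^2\,n^{r-s}\,\frac{\|\pr_\nu E_f\|^2}{\dim S^\nu}.
\end{align*}
The lemma follows from \eqref{eq:gram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For large $n$ we have $a^\lambda_{\sigma,d}(n)=\langle N_\sigma^d,\chi^{\lambda[n]}\rangle$. The function $N_\sigma^d$ counts $d$-tuples of occurrences. Sorting these by the way they sit inside their union gives
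\begin{equation}\label{eq:overlap}
N_\sigma^d=\sum_{\mathcal A}N_{\mathcal A},\qquad N_{\mathcal A}(\pi)=\sum_{j_1<\cdots<j_r}f_{\mathcal A}(\pi_{j_1},\ldots,\pi_{j_r}).
\end{equation}
Here $\mathcal A$ runs over the $d$-tuples of $k$-sets whose union is of the form $[r]$, and $f_{\mathcal A}\in L_r$ is the indicator that each of these sets is an occurrence of $\sigma$.

Each $N_{\mathcal A}$ is a sum of counts of patterns of length $r$. So Theorem~\ref{thm:GR} for first moments gives $\langle N_{\mathcal A},\chi^{\lambda[n]}\rangle=O(n^{r-|\lambda|})$. Suppose that the connected components of the hypergraph $\mathcal A$ have $\eta_1\geq\eta_2\geq\cdots$ edges. The $i$-th component has at most $\hat\eta_i$ vertices, so $r\leq|\hat\eta|$ and $N_{\mathcal A}\in W_n(\hat\eta)$. By Proposition~\ref{prop:W}, $\langle N_{\mathcal A},\chi^{\lambda[n]}\rangle=0$ unless $\hat\eta$ carries $\lambda$. This proves the vanishing statement and the upper bound on the degree, for every $\sigma$.

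For the lower bound, call a word of length $dk$ \emph{good} if it is a concatenation of $d$ strictly increasing words of length $k$. Then $N_{\Id}(\pi)^d$ is the number of $I\in[n]^{dk}$ such that $I$ and $\pi I$ are both good. Sort the words $I$ by the set partition $Q$ of $[dk]$ which records their equal letters. If $Q$ has blocks $Q_1,\ldots,Q_r$, let $f_Q\in L_r$ be the indicator that writing $x_i$ in the positions $Q_i$, for all $i$, produces a good word. Then
\[
N_{\Id}^d=\sum_QG_{f_Q,f_Q}.
\]
By \eqref{eq:gram}, every summand has nonnegative inner product with $\chi^{\lambda[n]}$.

Suppose that $\hat\eta$ carries $\lambda$. Split $r=|\hat\eta|$ variables into lists of lengths $\hat\eta_1,\hat\eta_2,\ldots$, and let $f\in L_r$ be the indicator that every list is increasing. The $i$-th list is covered by $\eta_i$ segments of length $k$, each beginning where the previous one ends, so $f$ is one of the $f_Q$. The image of $\Psi_f$ is $W_n(\hat\eta)$, which contains $S^{\lambda[n]}$ for $n=2r$ by Proposition~\ref{prop:W}. Lemma~\ref{lem:growth} now gives $a^\lambda_{\Id,d}(n)\geq Cn^{|\hat\eta|-|\lambda|}$ for large $n$.
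\end{proof}

\begin{ex}\label{ex:small}
For $(k,d)=(2,3)$ the partition $\lambda=(2,2,2)$ is admissible, but $s_\lambda$ does not occur in $\Lie_{(2,2,2)}=h_3[e_2]$. For $(k,d)=(3,2)$ the partition $\lambda=(3,3)$ is admissible, but $s_\lambda$ does not occur in $\Lie_{(3,3)}=s_{42}+s_{321}+s_{3111}+s_{222}$. In both cases $a^\lambda_{\sigma,d}=0$ for all $\sigma$.
\end{ex}

\section{Proof of the degree theorem}\label{sec:degree}

It remains to decide when $\hat\eta$ carries $\lambda$. We begin with the obstructions.

\begin{lemma}\label{lem:obstruction}
If $\hat\eta$ carries $\lambda$, then $\epsilon(\lambda)\geq0$ and $\delta(\lambda)\leq d-\ell(\eta)$. If moreover $k$ is odd, then $\ell(\lambda)\leq d(k-1)$.
\end{lemma}

\begin{proof}
The inequality $\epsilon(\lambda)\geq0$ is \eqref{eq:firstrow}. Fix $\rho$ and $\mu\supseteq\lambda$ as in the definition of carrying, together with a placement of the parts of $\rho$ in bins. The term $t^{\mu_1}s_{\bar\mu}(Y)$ appears in $s_\mu(t,Y)$, and hence in $\Lie_\rho(t,Y)$. Expanding the latter by \eqref{eq:branch}, we find that each part $m$ of $\rho$ can be given a label $a\in[m]$ in such a way that $\sum(m-a)=\mu_1$ and $s_{\bar\mu}$ occurs in
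\begin{equation}\label{eq:labelled}
\prod_{m,a}h_{c_{m,a}}[\Lie_{m,a}].
\end{equation}
Here $c_{m,a}$ is the number of parts $m$ with label $a$.

Let $\epsilon_i=\eta_i(k-1)-\sum(m-a)$, where the sum is over the parts in the $i$-th bin. Then $\sum_i\epsilon_i=d(k-1)-\mu_1\leq\epsilon(\lambda)$. An empty bin has $\epsilon_i>0$. In any bin the parts sum to at most $\eta_i(k-1)+1$, so the labels sum to at most $\epsilon_i+1$. Hence $\epsilon_i\geq0$ for all $i$. If $\epsilon_i>0$, the labels in the bin sum to at most $2\epsilon_i$. If $\epsilon_i=0$, the bin holds a single part, which equals $\hat\eta_i$ and has label $1$.

Let $q_j$ be the number of bins with $\epsilon_i=0$ and $\eta_i=j$. For $m=j(k-1)+1$, the factor of \eqref{eq:labelled} indexed by $(m,1)$ is $h_{c_{m,1}}\leq h_{q_j}h_1^{c_{m,1}-q_j}$. Every Schur function occurs in the power of $h_1$ of the same degree. So $s_{\bar\mu}$ occurs in $h_1^q\prod_jh_{q_j}$ for some $q\leq2\epsilon(\lambda)$. Thus there is a semistandard tableau of content $(q_1,q_2,\ldots)$ whose shape $\gamma$ is obtained from $\bar\mu$ by deleting $q$ boxes. The entries in its $i$-th row are at least $i$, and so
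\[
\delta(\lambda)\leq b(\gamma\cap\bar\lambda)\leq b(\gamma)\leq\sum_j(j-1)q_j\leq\sum_i(\eta_i-1)=d-\ell(\eta).
\]

Finally, by \ref{F:KW}, every constituent of $\Lie_m$ with $m\geq2$ has at most $2\lfloor m/2\rfloor$ rows. If $k$ is odd then each $\hat\eta_i$ is odd, so $\ell(\lambda)\leq\ell(\mu)\leq\sum_i(\hat\eta_i-1)=d(k-1)$.
\end{proof}

The next lemma supplies the constituents needed for the converse. By a \emph{domino} we mean a pair of boxes in the same column. Let $v(\mu)$ be the largest number of disjoint dominoes in $\mu$, so that $\mu$ has $|\mu|-2v(\mu)$ odd columns.

\begin{lemma}\label{lem:construct}
Let $k\geq4$ and $d\geq0$, and let $\mu\vdash dk$ satisfy $\mu_1-\mu_2\leq d(k-2)$.
\begin{enumerate}[label=(\alph*)]
\item If $v(\mu)\leq d$, then $s_\mu$ occurs in $\Lie_{(k^d)}$.
\item Suppose that $k$ is even, or that $k>2d$ and $\ell(\mu)\leq d(k-1)$. Then $s_\mu$ occurs in $\Lie_\rho$ for some $\rho$ which fits into $(k^d)$.
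\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v(\mu)$ and $o=dk-2v$. We distinguish three cases.

\emph{Case 1: $v\geq d$, and $v\leq d(k-3)/2$ if $k$ is odd.} We can write $v=v_1+\cdots+v_d$ with $1\leq v_i\leq k/2$ and $k-2v_i\neq1$. Fill the $i$-th bin with one part $k-2v_i+2$ and with $v_i-1$ parts equal to $2$. The resulting $\rho\vdash dk$ has $v$ parts, none equal to $1$ or $3$. If $c_m$ of them equal $m$, then \ref{F:KW} gives
\[
\Lie_\rho\geq\prod_mh_{c_m}[h_{m-2}]\,h_{c_m}[e_2]\geq h_o\,h_v[e_2].
\]
This contains $s_\mu$ by \ref{F:Litt}. The case includes $v=d$, and then $\rho=(k^d)$.

\emph{Case 2: $v<d$.} We prove (a) by induction on $d$. There are $\mu_1-\mu_2$ columns of length $1$. So the number $o'$ of longer odd columns satisfies $o'\geq o-d(k-2)=2(d-v)\geq2$. Choose two of them, of lengths $2p+1\geq2q+1\geq3$. Put $c=p+q+1$ and $v'=v-p-q$. Then $o'\leq v'+2$ and $d\geq v'+c$, so
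\[
\mu_1-\mu_2=dk-2v-o'\geq c(k-2)+v'(k-3)\geq c(k-2).
\]
We may therefore write $\mu=\theta+\xi$, where $\theta\vdash ck$ consists of the two chosen columns and $c(k-2)$ columns of length $1$. The partition $\xi\vdash(d-c)k$ has $\xi_1-\xi_2\leq(d-c)(k-2)$ and $v(\xi)=v'\leq d-c$. So $s_\xi$ occurs in $\Lie_{(k^{d-c})}$, by induction or by Case 1. By \ref{F:semi} it is enough to find $s_\theta$ in
\[
s_{(c-1,1)}[h_{k-2}]\cdot s_{(c-1,1)}[e_2]\leq h_c[h_{k-2}e_2]\leq\Lie_{(k^c)}.
\]

We use $s_{(c-1,1)}[f]=h_{c-1}[f]f-h_c[f]$. In the first factor, the monomials $x_1^{c(k-2)}$ and $x_1^{c(k-2)-1}x_2$ have coefficients $0$ and $1$, so this factor contains $s_{(c(k-2)-1,1)}$. Let $\alpha$ be the partition with column lengths $2p+1,2q,1$. By \ref{F:Litt} and Pieri's rule, $s_\alpha$ occurs in $h_{c-1}[e_2]e_2$ and not in $h_c[e_2]$, so it occurs in the second factor. Now $\theta$ is obtained from $\alpha$ by adding $c(k-2)-1$ boxes to row $1$ and one box to row $2q+1$. So \ref{F:PRV} finishes this case, and (a) is proved.

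\emph{Case 3: $k$ is odd and $v>d(k-3)/2$.} This case concerns only (b), so $k>2d$ and $\ell(\mu)\leq d(k-1)$. We have $o\leq3d-2$. The number
\[
d(d+2)=3+5+\cdots+(2d+1)
\]
is greater than $o$, at most $dk$, and congruent to $dk$ modulo $2$. Starting from $\mu$, repeatedly shorten a longest column by two boxes, until $d(d+2)$ boxes remain.

At least $d$ boxes then lie outside any given column. Indeed, otherwise that column has length at least $d+2$, and any other column which had been shortened would still have length at least $d$. So no other column was shortened, which contradicts $\ell(\mu)\leq d(k-1)$.

The remaining boxes contain $(d(d+2)-o)/2\geq d$ disjoint dominoes. Choose $d$ disjoint dominoes, all in one column if possible, and call the other $d^2$ boxes \emph{free}. Each chosen domino has at least $d$ free boxes outside its column. If the dominoes lie in one column, this was just shown. If not, every column has length at most $2d-1$, and the number in question is at least $d^2-(2d-3)\geq d$. So we can greedily assign to each domino its own free box in a different column.

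Enlarge these $d$ triples to sets of sizes $3,5,\ldots,2d+1$ which partition the remaining boxes. Each set meets at least two columns, and meets some column at least twice. The deleted boxes meet each column an even number of times. By the column form of \ref{F:PRV}, together with \ref{F:Kl} and \ref{F:Litt}, $s_\mu$ occurs in
\[
\Lie_3\Lie_5\cdots\Lie_{2d+1}\cdot h_w[e_2]=\Lie_{(2d+1,\ldots,5,3,2^w)},\qquad 2w=dk-d(d+2).
\]
The partition on the right fits into $(k^d)$, with one odd part in each bin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If $\hat\eta$ carries $\lambda$, then \eqref{eq:firstrow}, \eqref{eq:hat} and Lemma~\ref{lem:obstruction} show that $0\leq|\hat\eta|-|\lambda|\leq\Delta(\lambda)$ and that $\lambda$ is admissible. So (a) follows from Theorem~\ref{thm:criterion}.

For (b), let $\lambda$ be admissible, and write $\epsilon,\delta,\Delta$ for $\epsilon(\lambda),\delta(\lambda),\Delta(\lambda)$. By Theorem~\ref{thm:criterion} it suffices to find $\eta\vdash d$ with $d-\ell(\eta)=\delta$ such that $\hat\eta$ carries $\lambda$.

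\emph{Case 1: $\lambda_3+\lambda_4+\cdots\geq2\epsilon$.} Let $\beta$ be obtained from $\bar\lambda$ by deleting its $2\epsilon$ lowest boxes, so that $\beta_1=\lambda_2$ and $b(\beta)=\delta$. Since $\Delta=d+\epsilon-|\bar\lambda|-\delta$, we have
\[
d_1:=d-\sum_{j\geq2}j\beta_j=d-\delta-(|\bar\lambda|-2\epsilon-\lambda_2)=\Delta+\epsilon+\lambda_2\geq0.
\]
Let $\eta\vdash d$ have $d_1$ parts equal to $1$, and $\beta_j$ parts equal to $j$ for each $j\geq2$. Then $d-\ell(\eta)=\delta$. The vector $\mu=(\lambda_1,\lambda_2+\Delta,\lambda_3,\lambda_4,\ldots)$ is the sum of
\[
\alpha=\bigl(d_1(k-1)-\epsilon,\ d_1-\epsilon,\ \lambda_3-\beta_2,\ \lambda_4-\beta_3,\ldots\bigr)
\]
and of the vectors $\alpha^{(j)}$ for $j\geq2$, where $\alpha^{(j)}$ has $j(k-1)\beta_j$ in position $1$, has $\beta_j$ in position $j+1$, and is zero elsewhere. As $\mu_1\geq\alpha_1\geq\alpha_2=\mu_2$, the vector $\mu$ is a partition and $\mu/\lambda$ is a horizontal strip.

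The first two entries of $\alpha$ are its largest. So $\kappa=\sort(\alpha)$ is a partition of $d_1k$ with $\kappa_1-\kappa_2=d_1(k-2)$. Only $2d_1$ of its boxes lie in columns of length greater than $1$, so $v(\kappa)\leq d_1$. By Lemma~\ref{lem:construct}(a), $s_\kappa$ occurs in $h_{d_1}[\Lie_k]$. By \ref{F:semi}, $s_{\sort(\alpha^{(j)})}$ occurs in $h_{\beta_j}[\Lie_{j(k-1)+1}]$. By \ref{F:PRV}, $s_\mu$ occurs in the product of these characters, which is $\Lie_{\hat\eta}$. So $\hat\eta$ carries $\lambda$.

\emph{Case 2: $\lambda_3+\lambda_4+\cdots<2\epsilon$.} Now $\delta=0$ and $\Delta=dk-|\lambda|$, and we must show that $(k^d)$ carries $\lambda$. We have
\[
\lambda_1-\lambda_2-\Delta=2\lambda_1+(\lambda_3+\lambda_4+\cdots)-dk<d(k-2).
\]
If $\lambda_1-\lambda_2\geq\Delta$, add $\Delta$ boxes to the second row of $\lambda$, and put $d'=d$. Otherwise, add $\lambda_1-\lambda_2$ boxes to the second row, and then add $y\leq k-1$ boxes to the first row so that the size becomes a multiple $d'k$ of $k$. In this second situation $d'\leq d$ and $y\leq d'(k-2)$. The latter is clear if $d'\neq1$, and if $d'=1$ it holds because there were at least two boxes before the last step.

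In both situations we obtain $\mu\vdash d'k$ such that $\mu/\lambda$ is a horizontal strip and $\mu_1-\mu_2\leq d'(k-2)$. If $k$ is even, Lemma~\ref{lem:construct}(b) completes the proof. The lemma also applies if $k>2d$ is odd and $|\lambda|>d(k-1)$, since then $d'=d$ and $\ell(\mu)\leq\max\{\ell(\lambda),2\}\leq d(k-1)$.

It remains to treat odd $k$ when $|\lambda|\leq d(k-1)$. Write $|\lambda|=q(k-1)+z$ with $0\leq z<k-1$. Let $\rho=(k^q,z+1)$, omitting the last part if $z=0$. This fits into $(k^d)$. With $c=q(k-1)/2$, equation \eqref{eq:branch} gives
\[
\Lie_\rho(1,Y)\geq h_1^z\,h_q[h_1^{k-1}]\geq h_1^z\,h_c[h_2+e_2]\geq h_1^z\sum_ih_{2i}\,h_{c-i}[e_2].
\]
By \ref{F:Litt}, the last sum contains every Schur function of degree $2c$. So $s_\lambda(Y)$ occurs in $\Lie_\rho(1,Y)$, which means that $(k^d)$ carries $\lambda$.
\end{proof}

\section{Proof of the stability theorem}\label{sec:range}

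Put $u_j=(-1)^{j-1}\binom{k-1}{j-1}$, so that $\zeta(\sigma)=\sum_iu_iu_{\sigma_i}$. Define an $S_k$-equivariant map $\phi:L_k\to\R^k$ by
\[
\phi(f)=\sum_{\pi\in S_k}f(\pi)\,(u_{\pi_1},\ldots,u_{\pi_k}).
\]
If $f_\sigma\in L_k$ is the indicator function of $\sigma$, then $\langle\phi(f_{\Id}),\phi(f_\sigma)\rangle=\zeta(\sigma)$. By Proposition~\ref{prop:W} and \ref{F:KW}, there is a decomposition into submodules $L_k=L_k'\oplus K\oplus K'$, where $K\cong S^{(k-1,1)}$ and every constituent $S^\kappa$ of $K'$ has $\kappa_1\leq k-2$.

\begin{lemma}\label{lem:phi}
The kernel of $\phi$ is $L_k'\oplus K'$.
\end{lemma}

\begin{proof}
Since $\sum_ju_j=0$ and $\phi\neq0$, the image of $\phi$ is a copy of $S^{(k-1,1)}$. So $\phi(K')=0$, and it is enough to show that $\phi(L_k')=0$. The space $L_k'$ is spanned by indicators $f$ of a prescribed order on each of two nonempty complementary sets of variables. Fix such an $f$ and an index $i$. Suppose that, within its set, $x_i$ is prescribed to have $p$ variables below it and $q$ above it. The number of $\pi$ with $f(\pi)=1$ and $\pi_i=j$ is $\binom{j-1}{p}\binom{k-j}{q}$. This is a polynomial in $j$ of degree $p+q\leq k-2$. Up to sign, $\phi(f)_i$ is its $(k-1)$-th finite difference, which is zero.
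\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:degree}(a), if $a^\lambda_{\sigma,d}\neq0$ then $|\lambda|+\lambda_1\leq dk+d(k-1)$. Together with Theorem~\ref{thm:GR}, this proves (a). Equality forces $\epsilon(\lambda)=0$ and $|\lambda|=dk$. Admissibility then gives $b(\bar\lambda)=\delta(\lambda)=0$, so that $\lambda=(d(k-1),d)$. Thus the second assertion of (b) follows from the first.

For the first assertion, let $\lambda=(d(k-1),d)$, fix $n\geq2dk$, and put $\nu=\lambda[n]$. Regard $L_k^{\otimes d}$ as a subspace of $L_{dk}$. In \eqref{eq:overlap}, the terms with $r<dk=|\lambda|$ are orthogonal to $\chi^\nu$ by Theorem~\ref{thm:GR}. The terms with $r=dk$ add up to $G_{f,g}$, where $f=f_{\Id}^{\otimes d}$ and $g=f_\sigma^{\otimes d}$. The polynomial $a^\lambda_{\sigma,d}$ is a constant, and \eqref{eq:gram} gives
\begin{equation}\label{eq:top}
a^\lambda_{\sigma,d}=\frac{\langle\Theta(f_{\Id}^{\otimes d}),\Theta(f_\sigma^{\otimes d})\rangle}{\dim S^\nu},
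\end{equation}
where $\Theta:L_k^{\otimes d}\to U_{n,dk}$ is the $(S_k)^d$-equivariant map $\Theta(f)=\pr_\nu E_f$.

We claim that $\Theta$ factors through $\phi^{\otimes d}$. Let $f=f_1\otimes\cdots\otimes f_d$, with each $f_i$ in one of $L_k'$, $K$, $K'$. Suppose first that some $f_i$ lies in $L_k'$. Then the image of $\Psi_f$ lies in a sum of modules $W_n(\tau)$ with $|\tau|=dk$ and $\ell(\tau)>d$. By \eqref{eq:firstrow} and Proposition~\ref{prop:W}, these do not contain $S^\nu$. Hence $\Psi_f(\Theta(f))=0$. Evaluating at the identity and using \eqref{eq:psi}, we get $\|\Theta(f)\|^2=0$.

Suppose next that no $f_i$ lies in $L_k'$, but some $f_i$ lies in $K'$. As an $S_{dk}$-module, the $S^\nu$-isotypic component of $U_{n,dk}$ is a sum of copies of $S^\lambda$. By the Littlewood--Richardson rule, the restriction of $S^\lambda$ to $(S_k)^d$ contains $S^{\kappa^{(1)}}\otimes\cdots\otimes S^{\kappa^{(d)}}$ only if $\sum_i\kappa^{(i)}_1\geq\lambda_1=d(k-1)$. This fails for every constituent of the module generated by $f$, so again $\Theta(f)=0$. The claim now follows from Lemma~\ref{lem:phi}.

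The image of $\phi^{\otimes d}$ is an absolutely irreducible $(S_k)^d$-module, so its invariant bilinear form is unique up to a scalar. Therefore \eqref{eq:top} becomes
\[
a^\lambda_{\sigma,d}=C_{k,d}\,\langle\phi(f_{\Id}),\phi(f_\sigma)\rangle^d=C_{k,d}\,\zeta(\sigma)^d
\]
for some $C_{k,d}\geq0$. By \ref{F:semi}, $(k^d)$ carries $\lambda$. So $a^\lambda_{\Id,d}\neq0$ by Theorem~\ref{thm:criterion}, and $C_{k,d}>0$. This proves (b).

For (c), note first that $\zeta(\Id)=\sum_iu_i^2>0$. If $k$ is prime then $u_i\equiv1\pmod k$ for all $i$. Since $\sum_iu_i=0$, we get
\[
\zeta(\sigma)=\sum_i(u_i-1)(u_{\sigma_i}-1)-k\equiv-k\pmod{k^2},
\]
so $\zeta(\sigma)\neq0$.

For general $k$, let $m=\lceil k/2\rceil$. The numbers $u_1,\ldots,u_m$ are distinct; list the positions $1,\ldots,m$ so that these numbers increase. Fix the entries of $\sigma$ in the other positions. Among the $m$ unused values, choose one, say $j$, for which $u_j$ is largest. Fix the order in which the other $m-1$ values appear along the list. This divides $S_k$ into classes of $m$ patterns, which differ only in the place where $j$ is inserted. Moving $j$ one step along the list, from position $i$ to position $i'$ and past the value $j'$, changes $\zeta$ by $(u_{i'}-u_i)(u_j-u_{j'})\geq0$. No number appears more than twice among $u_1,\ldots,u_k$, so this change is zero at most once. Hence $\zeta$ vanishes on at most two patterns in each class, which is a proportion at most $2/m\leq4/k$.
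\end{proof}

\begin{remark}
The bound on $\lambda_1$ applies to other statistics as well. For $i=1,\ldots,d$, let $F_i$ be a linear combination of functions, each depending only on the relative order of the entries in some $k_i$ positions. Vincular pattern counts and the major index are of this kind. The product $F_1\cdots F_d$ lies in a sum of modules $W_n(\tau)$ with $|\tau|-\ell(\tau)\leq\sum_i(k_i-1)$. By \eqref{eq:firstrow} and Proposition~\ref{prop:W}, it is orthogonal to $\chi^{\lambda[n]}$ whenever $\lambda_1>\sum_i(k_i-1)$. In particular, the mixed moments of \cite{GP} have a stable expansion for $n\geq2(k_1+\cdots+k_d)-d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CLLSSY}
J.~Campion Loth, M.~Levet, K.~Liu, E.~N. Stucky, S.~Sundaram, and M.~Yin.
\newblock Permutation statistics in conjugacy classes of the symmetric group.
\newblock arXiv:2301.00898.

\bibitem{Dubach}
V.~Dubach.
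\newblock A geometric approach to conjugation-invariant random permutations.
\newblock arXiv:2402.10116.

\bibitem{FK}
V.~F\'eray and M.~S. Kammoun.
\newblock Asymptotic normality of pattern counts in conjugacy classes.
\newblock arXiv:2312.08756.

\bibitem{GP}
C.~Gaetz and L.~Pierson.
\newblock Positivity of permutation pattern character polynomials.
\newblock arXiv:2204.10633.

\bibitem{GR}
C.~Gaetz and C.~Ryba.
\newblock Stable characters from permutation patterns.
\newblock {\em Selecta Math. (N.S.)}, 27, 2021. arXiv:2006.04957.

\bibitem{Gill}
J.~Gill.
\newblock {\em The $k$-assignment polytope, phylogenetic trees, and permutation patterns}.
\newblock Ph.D. thesis, Link\"oping University, 2013.

\bibitem{HR1}
Z.~Hamaker and B.~Rhoades.
\newblock Characters of local and regular permutation statistics.
\newblock arXiv:2206.06567.

\bibitem{HR2}
Z.~Hamaker and B.~Rhoades.
\newblock Moments of permutation statistics by cycle type.
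\newblock arXiv:2503.17556.

\bibitem{HeR}
P.~Hersh and V.~Reiner.
\newblock Representation stability for cohomology of configuration spaces in $\R^d$.
\newblock {\em Int. Math. Res. Not.}, 2017. arXiv:1505.04196.

\bibitem{Hultman}
A.~Hultman.
\newblock Permutation statistics of products of random permutations.
\newblock {\em Adv. in Appl. Math.}, 54:1--10, 2014.

\bibitem{Iskander}
J.~Iskander.
\newblock Explicit formulas for permutation pattern character polynomials.
\newblock arXiv:2310.18798.

\bibitem{Klyachko}
A.~A. Klyachko.
\newblock Lie elements in the tensor algebra.
\newblock {\em Siberian Math. J.}, 15:914--921, 1974.

\bibitem{KW}
W.~Kra\'skiewicz and J.~Weyman.
\newblock Algebra of coinvariants and the action of a Coxeter element.
\newblock {\em Bayreuth. Math. Schr.}, 63:265--284, 2001.

\bibitem{Kumar}
S.~Kumar.
\newblock Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture.
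\newblock {\em Invent. Math.}, 93:117--130, 1988.

\bibitem{Macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{Mathieu}
O.~Mathieu.
\newblock Construction d'un groupe de Kac--Moody et applications.
\newblock {\em Compositio Math.}, 69:37--60, 1989.

\bibitem{RSW}
V.~Reiner, F.~Saliola, and V.~Welker.
\newblock Spectra of symmetrized shuffling operators.
\newblock {\em Mem. Amer. Math. Soc.}, 228(1072), 2014. arXiv:1102.2460.

\bibitem{Reutenauer}
C.~Reutenauer.
\newblock {\em Free Lie algebras}.
\newblock Oxford University Press, 1993.

\bibitem{SW}
S.~Sundaram and V.~Welker.
\newblock Group actions on arrangements of linear subspaces and applications to configuration spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 349:1389--1420, 1997.

\bibitem{VG}
A.~N. Varchenko and I.~M. Gelfand.
\newblock Heaviside functions of a configuration of hyperplanes.
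\newblock {\em Funct. Anal. Appl.}, 21:255--270, 1987.

\bibitem{Zeilberger}
D.~Zeilberger.
\newblock Symbolic moment calculus. I. Foundations and permutation pattern statistics.
\newblock {\em Ann. Comb.}, 8(3):369--378, 2004.

\end{thebibliography}
\end{document}
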